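# Intrinsic and quantitative characterisations of Calabi products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a locally strongly convex hyperbolic affine sphere is locally a Calabi product if and only if its affine metric is locally reducible. It suffices that the curvature tensor have a null vector on a set of Hausdorff dimension greater than $n-1$, and this threshold is sharp. For complete spheres we prove a Harnack inequality for the Ricci tensor. We deduce that the $k$-th Ricci eigenvalue at a single point is Hölder equivalent to the distance from the asymptotic cone to the direct sums of $k+1$ cones, with constants depending only on the dimension.

## 1. Introduction

Let $n\ge2$ and $N=n+1$. Throughout, $\phi:M^n\to\mathbb R^N$ is a connected, locally strongly convex hyperbolic affine sphere with centre $0$ and mean curvature $-1$. We write $h$ for the affine metric, $\nabla$ and $R$ for its Levi-Civita connection and curvature, and $K$ for the difference tensor.

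Let $\mathbb R^N=V_0\oplus V_1$ with $\dim V_i=m_i\geq1$. Let $\psi_i$ be a hyperbolic affine sphere in $V_i$ centred at $0$, or a nonzero point if $m_i=1$. Their *Calabi product* is, up to a homothety,
$$e^{t/m_0}\psi_0+e^{-t/m_1}\psi_1 .$$
Iteration gives products of $k+1$ factors. The metric of such a product is the Riemannian product of $\mathbb R^k$ and constant multiples of the metrics of the factors.

### Previous results

* Hu, Li and Vrancken [10, Theorems 1 and 2] characterise Calabi products by a smooth unit field $T$ with $K(T,T)=\lambda T$, such that the eigenvalues of $K_T$ on $T^\perp$ are roots of $s^2-\lambda s-1$. When both roots occur, they also require $K(V,W)=0$ for $V,W$ in different eigendistributions.
* X. Li [12] characterises them by reducibility of $h$ together with two conditions on $K$: certain mixed components vanish, and others are holonomy invariant. He shows that reducibility alone suffices for affine symmetric spheres.
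* Cheng, Hu, Moruz and Vrancken [7] make no assumption on $K$, but require $h$ to be a product of two metrics of constant curvature.
* Calabi [6] proved that complete spheres have $\operatorname{Ric}\le0$. Tamburelli [15, Theorem D] proved that if the asymptotic cone is divisible (its projectivisation has a discrete cocompact group of automorphisms) and $\operatorname{Ric}$ is degenerate at one point, then the cone splits.

### New results

The first theorem is local. It assumes neither completeness nor a sign of the curvature.

**Theorem A.** *Consider the following conditions at a point $x\in M$.*

*(a) $T_xM=W_1\oplus W_2$ orthogonally, with $W_i\ne0$ and $R(X,Y)=0$ for all $X\in W_1$, $Y\in W_2$.*

*(b) There is $T\neq0$ with $R(\cdot,\cdot)T=0$.*

*(c) There is a unit vector $T$ with $K(T,T)\in\mathbb RT$, such that all planes containing $T$ have sectional curvature $0$.*

*If one of them holds on a set of Hausdorff dimension greater than $n-1$, then $M$ is a Calabi product near each of its points. Conversely, a Calabi product satisfies all three everywhere. For every $n$ there is a sphere, nowhere a Calabi product, on which all three hold along a hypersurface.*

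Condition (c) is the pointwise hypothesis of [10] with the equation $K(V,W)=0$ deleted, and no regularity of $T$ is assumed. Conditions (a) and (b) involve only the metric.

**Corollary 1.** *$M$ is locally a Calabi product if and only if $h$ is reducible on some open set. If $k$ is the minimal nullity of $R$, then $M$ is locally a Calabi product of $k+1$ factors, each a point or a sphere of dimension at least $2$ with locally irreducible metric. In particular, a sphere with parallel Ricci tensor is Einstein or locally a Calabi product of points and Einstein spheres.*

Now let $M$ be complete. It is then asymptotic to an open convex cone $\mathcal C$ containing no line, and each such cone carries exactly one complete sphere (see [13]). Put $P=-\operatorname{Ric}$, with eigenvalues $0\le\lambda_1\le\dots\le\lambda_n\le n-1$. Unless stated otherwise, $c,C,C_0,\dots$ are positive constants depending only on $n$.

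**Theorem B.** *If $M$ is complete, then for all $X,T\in T_xM$,*
$$|\nabla_TK|^2+|R(T,\cdot)|^2\le C\,P(T,T),\qquad |(\nabla_XP)(T,T)|\le C\,|X|\,P(T,T).$$
*In particular $\lambda_k(y)\le e^{Cd(x,y)}\lambda_k(x)$ for all $x,y,k$.*

The section of the cone by the tangent hyperplane at $x$ is the convex body
$$\Omega_x=\{v\in T_xM: x+v\in\overline{\mathcal C}\}.$$
A convex body $J$ of dimension $n$ is a *$(k+1)$-fold join* if the cone over it is a direct sum of $k+1$ nonzero cones. Equivalently, $J$ is the convex hull of $k+1$ nonempty compact convex sets whose dimensions add up to $n-k$. Define
$$\delta_k(x)=\inf\{\delta\ge0:\ \Omega_x\subset J\subset(1+\delta)\Omega_x\text{ for some $(k+1)$-fold join }J\}.$$

**Theorem C.** *There is $\alpha=\alpha(n)>0$ such that, for every complete $M$, every $x\in M$ and $1\le k\le n$,*
$$C^{-1}\lambda_k(x)\le\delta_k(x)\le C\lambda_k(x)^{\alpha}.$$

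We do not determine the best $\alpha$. Section 6 shows that $\alpha\le\sqrt3/2$ for $n=2$, so a linear upper bound is false.

**Corollary 2.** *Let $M$ be complete.*

*(i) For every $x$, the number of indecomposable summands of $\mathcal C$ is $1+\dim\ker\operatorname{Ric}_x$.*

*(ii) $\inf_M\lambda_1>0$ if and only if no decomposable cone lies in the closure of $\mathrm{GL}_N(\mathbb R)\cdot\mathcal C$ among open convex cones containing no line. This holds whenever the Hilbert metric of $\mathbb P\mathcal C$ is Gromov hyperbolic.*

This contains Tamburelli's theorem. His strong maximum principle argument is local, so the main advance over [15] lies in the estimates of Theorems B and C, rather than in the removal of the group.

## 2. The algebra of an affine sphere

We put the structure equations in a form similar to those used by Hildebrand [9] and Labourie [11]. See [14] for the classical formulas.

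Let $E=M\times\mathbb R^N=\mathbb Re\oplus TM$, where $e=\phi$. Extend $h$ to a metric $\langle\,,\rangle$ on $E$ for which $e$ is a unit vector orthogonal to $TM$. Extend $\nabla$ by $\nabla e=0$. The flat connection of $E$ is $D=\nabla+\Phi$, where
$$\Phi_Xe=X,\qquad \Phi_XY=K(X,Y)+h(X,Y)e.$$
Set $\Phi_e=I$ and $a\cdot b=\Phi_ab$. This product is commutative with unit $e$, and $\langle a\cdot b,c\rangle$ is totally symmetric.

With the convention $\nabla_e=0$, the Codazzi equation says that
$$S(a,b,c,d)=\langle(\nabla_a\Phi)_bc,d\rangle$$
is totally symmetric on $E$. The Gauss equation and apolarity give
$$R(X,Y)=-[\Phi_X,\Phi_Y],\qquad \operatorname{tr}\Phi_a=N\langle a,e\rangle,\qquad \operatorname{Ric}(X,Y)=\operatorname{tr}(\Phi_X\Phi_Y)-Nh(X,Y).\tag{1}$$
All these objects are real analytic, because $M$ locally solves an analytic elliptic equation.

If an endomorphism $\Pi$ commutes with every $\Phi_a$, then $\Pi a=\Pi\Phi_ae=a\cdot\Pi e$. Hence
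$$\Pi=\Phi_{\Pi e}.\tag{2}$$
If $\Phi_u$ is a projection of rank $m$, then $u\cdot u=\Phi_u^2e=u$. By (1),
$$|u|^2=\langle u,e\rangle=m/N.\tag{3}$$

## 3. Proof of Theorem A

**Lemma 3.** *At each point, (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). Moreover, (c) holds if and only if some $\Phi_u$ is a projection different from $0$ and $I$.*

*Proof.* For (b) $\Rightarrow$ (a), take $W_1=\mathbb RT$.

Suppose that (a) holds and (b) fails. By the symmetries of $R$, all curvature operators preserve $W_1$ and $W_2$. Also $R(W_2,W_2)$ kills $W_1$, and $R(W_1,W_1)$ kills $W_2$. A vector of $W_1$ orthogonal to the images of all $R(X,X')$, $X,X'\in W_1$, would therefore be a null vector. So these images span $W_1$.

For $Y\in W_2$, the operator $\Phi_Y$ commutes with $\Phi_X$ and $\Phi_{X'}$, hence with $R(X,X')$. Thus $\Phi_YW_1\subset W_1$. Likewise $\Phi_XW_2\subset W_2$ for $X\in W_1$, and so $W_1\cdot W_2=0$.

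Take unit vectors $X\in W_1$ and $Y\in W_2$. Then $X\cdot X\in e+W_1$ and $Y\cdot Y\in e+W_2$. This gives the contradiction
$$1=\langle X\cdot X,Y\cdot Y\rangle=\langle\Phi_Y\Phi_XX,Y\rangle=\langle\Phi_X\Phi_YX,Y\rangle=0 .$$

Next let $T$ be a unit vector with $K(T,T)=\lambda T$, that is, $T\cdot T=\lambda T+e$. The operator $Q=\Phi_T^2-\lambda\Phi_T-I$ kills $e$, and (1) gives $R(X,T)T=QX$. So (c) says exactly that $\Phi_T^2=\lambda\Phi_T+I$ for some unit $T$ and some $\lambda$.

This holds if and only if $\Phi_T$ has exactly two eigenvalues: apply its quadratic relation to $e$ to find the constant term. That in turn means that some $\Phi_{se+rT}$ is a nontrivial projection.

Finally, under (b) the nonscalar operator $\Phi_T$ commutes with all $\Phi_a$. By (2), its spectral projections have the form $\Phi_u$. ∎

**Lemma 4.** *Let $u$ be a smooth section of $E$ over a connected open set, such that $\Pi=\Phi_u$ is a projection. Then $\nabla u=0$, $\nabla\Pi=0$ and $[\Phi_a,\Pi]=0$ for all $a$. In particular, $\Pi$ is a constant endomorphism of $\mathbb R^N$.*

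*Proof.* Let $m=\operatorname{rank}\Pi$. Put $Aa=\nabla_au$, $\sigma=I-2\Pi$ and $B=\sigma A$. Differentiating $\Pi=\Phi_u$ and $u\cdot u=u$ gives
$$\langle(\nabla_a\Pi)b,c\rangle=S(u,a,b,c)+\langle Aa\cdot b,c\rangle,\qquad \langle Ba,c\rangle=S(u,u,a,c).\tag{4}$$
Thus $B$ is symmetric. Since $|u|$ is constant by (3),
$$\langle Bu,c\rangle=\langle \sigma Ac,u\rangle=-\langle Ac,u\rangle=0 .$$
Hence $Au=0$, and (4) with $a=u$ gives $\nabla_u\Pi=B$. Differentiating $\sigma^2=I$ now shows $B\sigma=-\sigma B$. Since $A=\sigma B$, we obtain $A^*=B\sigma=-A$.

So the tangent field $U=u-\frac mNe$ is a Killing field of constant length. Bochner's formula, (1) and (3) give
$$|\nabla U|^2=\operatorname{Ric}(U,U)=\operatorname{tr}\Big(\Pi-\frac mNI\Big)^2-N\Big(\frac mN-\frac{m^2}{N^2}\Big)=0 .$$
Thus $A=0$. Since $U$ is parallel, $[\Pi,\Phi_X]=-R(U,X)=0$.

By (4), the form $\langle(\nabla_a\Pi)b,c\rangle$ is now totally symmetric. It vanishes when $b,c$ lie in the same eigenspace of $\Pi$, because $\nabla_a\Pi$ anticommutes with $\sigma$. Among any three eigenvectors, two lie in the same eigenspace. Hence $\nabla\Pi=0$, and $D\Pi=\nabla\Pi+[\Phi,\Pi]=0$. ∎

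**Finding a smooth projection.** By Lemma 3 we may assume that (c) holds on a set of dimension greater than $n-1$. Consider
$$\{(x,u)\in E:\ u\cdot u=u,\ \ u\ne0,e,\ \ \det(2\Phi_u-I)\ne0\}.$$
By the implicit function theorem, this set is covered by countably many graphs of analytic sections $u_j$, contained in it, over connected open sets $O_j$.

Every point satisfying (c) is a zero of one of the analytic maps $\Phi_{u_j}^2-\Phi_{u_j}$. The zero set of a nonzero analytic map has dimension at most $n-1$, so one of these maps vanishes identically.

Lemma 4 gives a constant projection $\Pi\ne0,I$ with $\Pi=\Phi_{\Pi\phi}$ on $O_j$. By analyticity this identity holds on all of $M$, and so does the conclusion of Lemma 4.

**Recovering the factors.** Put $V_0=\operatorname{im}\Pi$, $V_1=\ker\Pi$, $m_i=\dim V_i$, $u_0=\Pi\phi$ and $u_1=\phi-u_0$. The tangent bundle is the orthogonal sum of three parallel distributions: the line spanned by $u_0/m_0-u_1/m_1$, and $\mathcal D_i=V_i\cap u_i^\perp$ for $i=0,1$.

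Choose corresponding local product coordinates $(t,y_0,y_1)$ with $\partial_t=u_0/m_0-u_1/m_1$. Since $du_0(X)=\Pi X$ and $du_1(X)=X-\Pi X$,
$$\phi=e^{t/m_0}\psi_0(y_0)+e^{-t/m_1}\psi_1(y_1),$$
where $\psi_i$ is a hypersurface immersion in $V_i$, or a point.

Each $\Phi_a$ preserves $V_0$ and $V_1$, so $V_0\cdot V_1=0$. For fields $X,Y$ in $\mathcal D_0$, at $t=0$, (3) gives
$$D_X\,d\psi_0(Y)=\nabla_XY+K^0(X,Y)+\tfrac N{m_0}h(X,Y)\psi_0,$$
where $K^0(X,Y)$ is the $\mathcal D_0$-component of $X\cdot Y$. Since $\Phi_X$ kills $V_1$ and $\langle\Phi_Xu_0,u_0\rangle=\langle X,u_0\rangle=0$, we have $\operatorname{tr}K^0_X=\operatorname{tr}\Phi_X=0$.

Thus $\psi_0$ is a centroaffine hypersurface with positive definite metric $\frac N{m_0}h$ and trace-free difference tensor. It is therefore a hyperbolic affine sphere centred at $0$. The same argument applies to $\psi_1$, so $M$ is locally a Calabi product.

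Conversely, a Calabi product has the parallel field $\partial_t$. It satisfies (b), and hence (a) and (c).

**Sharpness.** Near $t=0$, solve
$$f'=f\sqrt{1+\mu^2},\qquad \mu=n^{-1/2}f^{-n-1},\qquad f(0)=1 .$$
Let $h=dt^2+f^2|dy|^2$ with $y\in\mathbb R^{n-1}$. For $T=\partial_t$ and $V,W\perp T$, put
$$K(T,T)=-(n-1)\mu T,\qquad K(T,V)=\mu V,\qquad K(V,W)=\mu h(V,W)T.$$
This tensor is trace free. The Codazzi equation reduces to $\mu'=-(n+1)\mu f'/f$. The Gauss equation follows from $f''/f=1-n\mu^2$ and $(f'/f)^2=1+\mu^2$. All three identities hold, so the fundamental theorem [14] gives an affine sphere.

Planes containing $T$ have curvature $f^{-2n-2}-1$, and (b) holds on $\{t=0\}$. For $t>0$ all sectional curvatures are negative. By the first part of the theorem, no open subset is a Calabi product. This proves Theorem A. ∎

*Proof of Corollary 1.* A reducible metric satisfies (a). Apply Theorem A repeatedly to the factors, noting that a hyperbola is the product of two points. The process ends with factors that are points, or have locally irreducible metric and zero nullity almost everywhere. If there are $k+1$ of them, the minimal nullity is $k$. Finally, an irreducible metric with parallel Ricci tensor is Einstein. ∎

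## 4. Proof of Theorem B

From now on $M$ is complete, and we identify it with its image. Each $x\in M$ defines a Euclidean norm $|\cdot|_x$ on $\mathbb R^N=E_x$, with operator norm $\|\cdot\|_x$.

### Compactness

We use two published results about pairs consisting of a cone $\mathcal C$ as above and a ray in it, with the Hausdorff topology.

* $\mathrm{GL}_N(\mathbb R)$ acts cocompactly on these pairs (Benzécri [5]).
* Every finite jet of the affine sphere at the ray depends continuously on the pair (Benoist–Hulin [3, Corollary 3.3]).

Consequently, a continuous affine invariant of a finite jet of $M$ at $x$ and a unit vector $T\in T_xM$ attains its maximum over *all* triples $(M,x,T)$. In particular $|\nabla^j\Phi|\le C(n,j)$; compare [1]. In the same way,
$$B(0,c)\subset\Omega_x\subset B(0,C),\tag{5}$$
and $h$ is uniformly bi-Lipschitz to the Hilbert metric [3, Proposition 3.4].

### Differential identities

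We regard tensors evaluated on $T$ as functions on the unit tangent bundle, and differentiate them with $T$ moving by parallel transport. Thus $\nabla$ and $\Delta=\sum_i\nabla^2_{e_i,e_i}$, for an orthonormal basis $e_i$, are applied before $T$ is inserted. At a maximum of a scalar function $F$ of this kind, $\nabla F=0$ and $\Delta F\le0$.

Define
$$p=P(T,T),\qquad \omega_T(X)=(\nabla_X\Phi)_T+[\Phi_X,\Phi_T],\qquad q_j=|\nabla^j\omega_T|^2 .$$
The two terms of $\omega_T(X)$ are its symmetric and skew parts. Hence $q_0=|\nabla_TK|^2+|R(T,\cdot)|^2$.

Write $\Phi_i=\Phi_{e_i}$. Since $S$ is symmetric and trace free, the Ricci identity gives
$$(\Delta\Phi)_X=\sum_i(R(e_i,X)\Phi)_{e_i}=\sum_i[\Phi_i,[\Phi_i,\Phi_X]]-\Phi_{PX}.\tag{6}$$
Apply $\Delta$ to $p=N|T|^2-\operatorname{tr}\Phi_T^2$, and use $\operatorname{tr}(\Phi_{PT}\Phi_T)=Np-|PT|^2$. This yields the classical identity underlying [6] and [15]:
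$$\Delta p=2Np-2|PT|^2-2q_0.\tag{7}$$

We also need the standard commutation formula, valid for any tensor $\tau$:
$$(\Delta\nabla\tau)(X)=\nabla_X\Delta\tau-\nabla_{PX}\tau+\sum_i\Big(2R(e_i,X)\nabla_i\tau+(\nabla_iR)(e_i,X)\tau\Big).\tag{8}$$
Here curvature acts on the slots of $\tau$.

The key point is that $\omega_T$ satisfies a homogeneous linear system. Let $\mathcal I_j$ be the class of finite sums of contractions of $\Theta\otimes\nabla^i\omega_T$ with $i\le j$. Here $\Theta$ is a universal polynomial in the metric, $e$, $\Phi$ and the derivatives of $\Phi$, and does not involve $T$. Then $\nabla\mathcal I_j\subset\mathcal I_{j+1}$, and each element of $\mathcal I_j$ has norm at most $C(q_0+\dots+q_j)^{1/2}$.

**Lemma 5.** *$\Delta\omega_T\in\mathcal I_1$ and $\Delta\nabla\omega_T\in\mathcal I_2$.*

*Proof.* The class $\mathcal I_0$ contains $(\nabla_X\Phi)_T$ and $[\Phi_X,\Phi_T]=-R(X,T)$. By the symmetries of $R$, it contains $R(X,Y)T$ and $PT$. By (1), (6) and the Leibniz rule for commutators, it also contains
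$$(\Delta\Phi)_T,\qquad [(\Delta\Phi)_X,\Phi_T],\qquad [R(X,Y),\Phi_T].$$
Differentiating shows that $(\nabla R)(X,Y)T$ and $[(\nabla R)(X,Y),\Phi_T]$ lie in $\mathcal I_1$.

The Laplacian of the skew part of $\omega_T$ is
$$[(\Delta\Phi)_X,\Phi_T]+2\sum_i[(\nabla_i\Phi)_X,(\nabla_i\Phi)_T]+[\Phi_X,(\Delta\Phi)_T]\in\mathcal I_0 .$$

For the symmetric part, use (8) with $\tau=\Phi$. The first two terms lie in $\mathcal I_1$. The remaining ones are sums of multiples of
$$[R(e_i,X),(\nabla_i\Phi)_T]-(\nabla_i\Phi)_{R(e_i,X)T}$$
and
$$[(\nabla_iR)(e_i,X),\Phi_T]-\Phi_{(\nabla_iR)(e_i,X)T},$$
which also lie in $\mathcal I_1$. This proves the first assertion.

Now use (8) with $\tau=\omega$. The first term lies in $\mathcal I_2$. Terms in which curvature does not act on $T$ lie in $\mathcal I_1$ by definition. Those in which it does are contractions with $R(\cdot,\cdot)T$ or $(\nabla R)(\cdot,\cdot)T$, so they lie in $\mathcal I_1$ too. ∎

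### The first estimate

Lemma 5 and Young's inequality give
$$\Delta q_0\ge q_1-C_0q_0,\qquad \Delta q_1\ge-C_1(q_0+q_1).$$
Put $a=C_1+2N$, $2b=C_1+a(C_0+2N)$ and $F=q_1+aq_0-bp$. With (7) we obtain $\Delta F\ge2NF$. So the maximum of $F$ over all $(M,x,T)$ is at most $0$. Therefore
$$q_0+q_1\le Cp.\tag{9}$$

### The second estimate

We adapt the gradient estimate of Cheng and Yau [8]. By (7) and (9), $|\Delta p|\le Cp$.

Apply (8) to $\tau=P$. The last terms are multiples of
$$(\nabla_iP)(R(e_i,X)T,T)\quad\text{and}\quad P((\nabla_iR)(e_i,X)T,T).$$
These, and $\nabla(|PT|^2+q_0)$, are sums of contractions of two elements of $\mathcal I_1$. Hence (7) and (9) give
$$|\Delta\nabla p|\le C(|\nabla p|+p).$$

For $\varepsilon>0$, put $f=p+\varepsilon$, $Y=\nabla p/f$ and $G=|Y|^2$. Then
$$\operatorname{div}Y=\frac{\Delta p}f-G,\qquad \Delta Y=\frac{\Delta\nabla p}f-2\nabla_YY-\frac{\Delta p}fY .$$
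At a maximum of $G$ over all $(M,x,T)$, we have $2\langle\nabla_YY,Y\rangle=\nabla_YG=0$. So at that point
$$0\ge\tfrac12\Delta G=|\nabla Y|^2+\langle\Delta Y,Y\rangle\ge\frac1n\Big(G-\frac{\Delta p}f\Big)^2-C(G+\sqrt G).$$
Thus $G\le C$, independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $|\nabla p|\le Cp$.

The bound for $\lambda_k$ follows by integrating along a geodesic and using the min–max principle. ∎

## 5. Proof of Theorem C

### The upper bound

A simplex is a $(k+1)$-fold join, so $\delta_k\le C$ by (5). It therefore suffices to prove $\delta_k(x)\le C\varepsilon^\alpha$ whenever $\lambda_k(x)\le\varepsilon$ and $\varepsilon>0$ is smaller than a dimensional constant.

**Step 1: spectral gaps.** *There is a unit $T\in T_xM$ with $P(T,T)\le\varepsilon$ and the following property. The spectrum of $L=\Phi_T$ lies in $k+1$ intervals at mutual distance at least $c$, and the corresponding spectral projections satisfy $|\Pi_ix|_x^2\ge1/(2N)$ for $0\le i\le k$.*

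Suppose not. Take a sequence of counterexamples with $\varepsilon\to0$ and $c\to0$. Identify the spaces $E_x$ isometrically, so that $e$ and the span $H$ of the first $k$ eigenvectors of $P$ are fixed. A subsequence of the products $\Phi$ converges.

In the limit, $\Phi_T$ commutes with every $\Phi_a$ for $T\in H$, by (9). The operators $\Phi_a$, $a\in\mathbb Re\oplus H$, form a $(k+1)$-dimensional commuting space of symmetric operators. So for a generic unit $T\in H$, the operator $\Phi_T$ has at least $k+1$ distinct eigenvalues.

Divide these into $k+1$ nonempty consecutive groups. By (2) and (3), their projections satisfy $|\Pi_ie|^2\ge1/N$. By continuity, this $T$ works for all late terms of the sequence, a contradiction.

From now on we regard $L$ and the $\Pi_i$ as fixed endomorphisms of $\mathbb R^N$.

**Step 2: the projections stay bounded on a large ball.** Let $\gamma$ be a unit speed geodesic from $x$. Let $T(s)$ be the parallel transport of $T$, and put $L(s)=\Phi_{T(s)}\in\operatorname{End}\mathbb R^N$. Since $D=\nabla+\Phi$, we have $L'(s)=\omega_{T(s)}(\gamma')$. The two estimates of Theorem B give
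$$\|L'(s)\|_{\gamma(s)}\le C\sqrt\varepsilon\,e^{Cs}.$$

For a constant vector $v$, we have $\frac d{ds}|v|^2_{\gamma(s)}=-2\langle\Phi_{\gamma'}v,v\rangle$. So the norms at $\gamma(s)$ and $\gamma(s')$ differ by a factor at most $e^{C|s-s'|}$. Integrating,
$$\|L-L(s)\|_{\gamma(s)}\le C\sqrt\varepsilon\,e^{C_2s}.$$
Also $\|L(s)\|_{\gamma(s)}\le C$. Hence $\|L\|_y\le C$ for all $y\in B(x,r)$, where
$$r=\frac{\log(1/\varepsilon)}{2C_2}.$$

Each $\Pi_i$ is the Cauchy integral of $(\zeta-L)^{-1}$ over a circle of bounded radius, at distance at least $c/2$ from the spectrum. On that circle,
$$\|(\zeta-L)^{-1}\|_y\le\frac{\|\zeta-L\|_y^{N-1}}{|\det(\zeta-L)|}\le C .$$
Thus $\|\Pi_i-I\|_y\le C_3$ on $B(x,r)$.

**Step 3: the projections almost preserve the cone.** Put $A=\Pi_i-I$. The tangent field $y\mapsto Ay-\langle Ay,y\rangle_y\,y$ has length at most $C_3$ on $B(x,r)$. By completeness, its integral curves starting in $\overline B(x,r/3)$ exist up to time $t=r/(3C_3)$. Such a curve satisfies $y(t)\in\mathbb R_+e^{tA}y(0)$. Hence
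$$\Pi_iy+e^{-t}(I-\Pi_i)y\in\mathcal C\qquad\text{for }y\in\overline B(x,r/3).\tag{10}$$

Let $z=x+v$ with $v\in\Omega_x$, and put $z_s=x+(1-s)v$ for $0<s<1$. By (5), the Hilbert distance between the rays of $x$ and $z_s$ is at most $\log(C/s)$. Their distance in $M$ is therefore at most $C_4\log(C_4/s)$.

Take $s=C_4e^{-r/(3C_4)}$, which is less than $1$ for small $\varepsilon$. Then (10) applies to a positive multiple of $z_s$, hence to $z_s$ itself. So $\Pi_iz$ lies within $|\cdot|_x$-distance
$$C(s+e^{-t})\le C\varepsilon^{2\alpha}$$
of $\mathcal C$, where $\alpha=1/(12C_2\max(C_3,C_4))$.

By (5), $\mathcal C$ contains a ball of fixed radius about $x$. So, with $\theta=C_5\varepsilon^\alpha$,
$$\Pi_iz+\theta^2x\in\mathcal C\qquad\text{for all }z\in x+\Omega_x\text{ and all }i.\tag{11}$$
We may assume $\theta\le1/(4N)$.

**Step 4: construction of the join.** Let $\nu=\langle\cdot,x\rangle_x$, which is positive on $\mathcal C$. Consider the vectors
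$$w=\Pi_i(z+\theta x),\qquad z\in x+\Omega_x .$$
By (11) and Step 1,
$$w+2\theta^2x\in\mathcal C,\qquad \nu(w)\ge-\theta^2+\frac\theta{2N}\ge\frac\theta{4N}.$$
Hence these vectors generate a nonzero closed convex cone $\mathcal K_i\subset\operatorname{im}\Pi_i$, and they satisfy
$$w+8N\theta\,\nu(w)x\in\overline{\mathcal C}.\tag{12}$$

Condition (12) is preserved by positive combinations, so it holds on $\mathcal K=\mathcal K_0\oplus\dots\oplus\mathcal K_k$. Moreover, $\mathcal K$ contains every $z+\theta x$. Thus $J=\{v\in T_xM:x+v\in\mathcal K\}$ is a $(k+1)$-fold join, and
$$\Omega_x\subset(1+\theta)J\subset(1+\theta)(1+8N\theta)\Omega_x .$$
Therefore $\delta_k(x)\le C\varepsilon^\alpha$.

### The lower bound

Let $\Omega=\Omega_x\subset J\subset(1+\delta)\Omega$, where $J$ is a $(k+1)$-fold join. Since $\lambda_k\le n-1$, we may assume $\delta\le1$.

Use orthonormal coordinates on $T_xM$. Let $u_\Omega$ be the negative convex solution of
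$$\det D^2u=(-u)^{-n-2},\qquad u|_{\partial\Omega}=0 .$$
Up to a homothety, the sphere over $\Omega$ is the radial graph $-(x+v)/u_\Omega(v)$, and its metric is $-D^2u_\Omega/u_\Omega$ (see [3, 13]). The same holds for $J$.

The comparison principle and scaling give
$$u_{(1+\delta)\Omega}\le u_J\le u_\Omega\ \text{ on }\Omega,\qquad u_{t\Omega}(v)=t^{n/(n+1)}u_\Omega(v/t).$$

The convex bodies between $B(0,c)$ and $B(0,2C)$ form a compact family. By [3, Corollary 3.3], on $B(0,c/2)$ both $u_\Omega$ and $u_J$ have uniformly bounded derivatives of each order, and $-u$ and $D^2u$ are uniformly positive. In particular, $|u_J-u_\Omega|\le C\delta$ there.

Subtract the two equations $\log\det D^2u+(n+2)\log(-u)=0$. The difference $u_J-u_\Omega$ solves a homogeneous, uniformly elliptic linear equation with uniformly smooth coefficients. Interior Schauder estimates give
$$\|u_J-u_\Omega\|_{C^4(B(0,c/4))}\le C\delta .$$
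So the Ricci eigenvalues of the two metrics at $0$ differ by at most $C\delta$.

By uniqueness, the sphere over $J$ is a Calabi product of $k+1$ factors, so its $\lambda_k$ is zero. Hence $\lambda_k(x)\le C\delta$. ∎

*Proof of Corollary 2.* By Blaschke's selection theorem, $(k+1)$-fold joins form a closed set among $n$-dimensional convex bodies. So $\delta_k(x)=0$ exactly when $\Omega_x$ is such a join, and (i) follows from Theorem C.

By the compactness and continuity results of Section 4, $\inf\lambda_1=0$ exactly when some cone in the orbit closure has $\lambda_1=0$ at a point. By (i), this means that the cone is decomposable. If the Hilbert metric is Gromov hyperbolic, all domains in the orbit closure are strictly convex [2], so none is a join. ∎

## 6. The upper bound is not linear

Let $n=2$ and
$$\mathcal C_\varepsilon=\{y\in(0,\infty)^3:\ y_1+y_2>\varepsilon y_0\}.$$
Let $x_\varepsilon$ be the point of its sphere on the ray of $(1,1,1)$. We show that, as $\varepsilon\to0$,
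$$\delta_1(x_\varepsilon)\ge c\,\varepsilon,\qquad \lambda_1(x_\varepsilon)=O(\varepsilon^\gamma)\quad\text{for every }\gamma<2/\sqrt3 .$$
This forces $\alpha(2)\le\sqrt3/2$.

**The distance to joins.** The body $\Omega=\Omega_{x_\varepsilon}$ is a uniformly nondegenerate triangle $\Sigma_\varepsilon$ with one corner cut off at depth comparable to $\varepsilon$. A planar join $J$ is a triangle.

Suppose $\Omega\subset J\subset(1+\delta)\Omega$ with $\delta\le\varepsilon$. Along the middle third of each side of $\Sigma_\varepsilon$, the corresponding side of $J$ is within $O(\delta)$ of it. So the vertices of $J$ are within $O(\delta)$ of those of $\Sigma_\varepsilon$. The removed vertex is then within $O(\delta)$ of $\Omega$, which gives $\delta\ge c\varepsilon$.

**The curvature.** Parametrise rays by $y_i=e^{t_i}$ with $\sum t_i=0$. The sphere of the octant has the flat metric $h_0=\frac13\sum dt_i^2$.

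Fix a small $\theta>0$, and consider the $h_0$-disc about $0$ of radius $\rho=\frac{\sqrt2}3\log(\theta/\varepsilon)$. On it, $t_0-\frac12(t_1+t_2)\le3\rho/\sqrt2$, so $\varepsilon y_0\le\theta\max(y_1,y_2)$. The diagonal map taking $y$ to $(1,1,1)$ therefore takes $\mathcal C_\varepsilon$ to a cone $O(\theta)$-close to the octant. By [3, Corollary 3.3], $h$ is uniformly $C^2$-close to $h_0$ on the disc when $\theta$ is small.

Holomorphicity of the cubic differential gives $\Delta\log|K|^2=-6\lambda_1$ where $K\ne0$. Also $|K|^2=2(1-\lambda_1)$. Hence $w=-\log(1-\lambda_1)\ge0$ satisfies
$$\Delta w=6(1-e^{-w}).$$
Given $0<\mu<\mu_1<\sqrt6$, choose $\theta$ so small that, on the disc,
$$w\le1,\qquad \Delta w\ge\mu_1^2w,\qquad \Delta e^{\mu\xi}\le\mu_1^2e^{\mu\xi}$$
for every linear form $\xi(t)$ of $h_0$-norm one.

The average of $e^{\mu\xi}$ over these $\xi$ equals $1$ at the centre and is at least $c_\mu e^{\mu\rho}/\sqrt\rho$ on the boundary. The maximum principle gives
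$$\lambda_1(x_\varepsilon)\le w(0)\le c_\mu^{-1}\sqrt\rho\,e^{-\mu\rho}.$$
Since $\sqrt6\cdot\sqrt2/3=2/\sqrt3$, the claim follows.
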